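\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\topol}{{\text{\rm top}}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Map}{{\rm Map}}

\begin{document}

\title{Random orders, amenability, and sofic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li proved that sofic measure entropy and sofic topological entropy reduce to the
classical entropies for actions of countable amenable groups. We give a short proof of both
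equalities in full generality. It uses a random ordering of the sofic approximation space and
elementary inequalities for Shannon entropy, and needs no quasitilings, ergodic theorems,
or ergodic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Sofic entropy was defined by Lewis Bowen \cite{Bow10} for measure-preserving actions having a
generating partition of finite entropy. Kerr and Li \cite{KerLi11} extended it to all
measure-preserving actions of a countable sofic group on a standard probability space, and to
continuous actions on compact metrizable spaces. When the group is amenable one recovers the
classical invariants, whatever the sofic approximation sequence $\Sigma$:
\[
h_{\Sigma,\mu}(X,G)=h_\mu(X,G)\qquad\text{and}\qquad h_\Sigma(X,G)=h_\topol(X,G).
\]
These are Theorems~6.7 and 5.3 of \cite{KerLi13} (see also \cite[Ch.\ 10]{KerLi16}).
In the presence of a finite generator the first equality is due to Bowen \cite{Bow12}, who
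reduced it to the case of $\Zb$ through orbit equivalence and a theorem of Rudolph and Weiss.

The argument of Kerr and Li rests on a version for sofic approximations of the quasitiling
theorem of Ornstein and Weiss \cite{OrnWei87}. For measure entropy it also calls on the
Shannon-McMillan theorem, the mean ergodic theorem, the ergodic decomposition of entropy, and a
count of the almost invariant subsets of a sofic approximation, and it treats finite groups
separately. Zhang's local version of the result \cite{Zha12} uses the same quasitilings,
while Hayes's relative version \cite{Hay16} takes the result as an input.

Our purpose is to prove both equalities without any of these tools. One argument
covers finite and infinite groups, ergodic and nonergodic measures, and finite and infinite entropy.

The main point is the lower bound. We order the sofic approximation space at random and attach
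each point to the least element of a F{\o}lner window around it. This cuts the space, almost
equivariantly, into pieces of bounded size which are identified with subsets of $G$.
On each piece we copy the orbit of a point drawn from $\mu$, independently for different pieces.
The resulting map into $X$ is nearly equidistributed by Chebyshev's inequality. Since the
averaging takes place across pieces, no single orbit has to be typical, and ergodicity
is irrelevant. The Shannon entropy of this random map is large enough because \emph{every}
finite subset of $G$ carries at least its share of the Kolmogorov-Sinai entropy, so that
the shapes of the pieces are irrelevant too. Fano's inequality then converts Shannon entropy into
a count of separated maps. For the upper bound we apply Shearer's inequality to a
uniformly random member of a separated set. The topological equality follows from the same
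lemmas, with no variational principle assumed.

The individual devices have precedents. Selecting the least element of a set under a random order
is Broder's min-wise sampling \cite{Bro97}, and amenable groups are cut into finite
pieces by random translates of F{\o}lner sets in \cite{BLPS99,EleTim11}. Concatenating independent
blocks is a classical construction for $\Zb$-processes. Random models and a second moment estimate
appear in Bowen's computation for Bernoulli actions \cite{Bow10}. Measures on model spaces
are studied by Austin \cite{Aus16}, and their Shannon entropy is used to bound covering numbers
in \cite[Lemma 2.1]{AusBur19}. The infimum rule (Lemma~\ref{L-infimum}) is well known, and we derive
it from Shearer's inequality \cite{CGFS86} as in \cite{DFR16}. The upper bound amounts to
the domination of sofic entropy by naive entropy, for which we claim no novelty. See \cite{Bur17},
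which also records work of Ab\'ert, Austin, Seward, and Weiss on this comparison. Our formulation
of it follows Misiurewicz's proof of the variational principle \cite{Mis76}.
What we contribute is the way these devices are combined, above all in Lemmas~\ref{L-embedding}
and \ref{L-lower}.

Section~\ref{S-defn} contains the definitions of sofic entropy, Section~\ref{S-Shannon} the two
estimates for Shannon entropy, and Section~\ref{S-embedding} the random order construction.
Measure entropy is treated in Section~\ref{S-measure} and topological entropy in
Section~\ref{S-topological}. Beyond the formulas defining the invariants, we assume only
basic probability and measure theory and the standard properties of Shannon entropy
\cite[Ch.\ 2]{CovTho06}.

It remains to fix some terminology. Throughout, $G$ is a countable discrete group with identity $e$.
It is {\it amenable} if it has a {\it F{\o}lner sequence}, that is, nonempty finite sets
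$F_n\subseteq G$ with $|sF_n\Delta F_n|/|F_n|\to0$ for every $s\in G$.
The uniform probability measure on any nonempty finite set $V$ is denoted by $\zeta$, and
$[d]$ stands for $\{1,\dots,d\}$. For a map $\sigma:G\to\Sym(V)$, a set $E\subseteq G$, and $a\in V$
we put $\sigma(E)a=\{\sigma_s(a):s\in E\}$.
A sequence of maps $\sigma_i:G\to\Sym(V_i)$ is {\it asymptotically free} if
\[
\zeta\{a\in V_i:\sigma_{i,s}(a)=\sigma_{i,t}(a)\}\to0\quad\text{for all distinct }s,t\in G,
\]
and {\it asymptotically multiplicative} if
\[
\zeta\{a\in V_i:\sigma_{i,s}\sigma_{i,t}(a)=\sigma_{i,st}(a)\}\to1\quad\text{for all }s,t\in G.
\]
We fix a {\it sofic approximation sequence} $\Sigma=\{\sigma_i:G\to\Sym([d_i])\}_{i=1}^\infty$,
meaning one which has both properties and satisfies $d_i\to\infty$.

A subset of a metric space $(Y,\rho)$ is {\it $(\rho,\varepsilon)$-separated} if its distinct points
are at distance at least $\varepsilon$, and $N_\varepsilon(Y,\rho)$ is the largest cardinality of
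such a subset. A finite partition of a space $X$ is regarded as a map $Q:X\to A$ into a
finite set. We write $H(Z)$ and $H(Z\,|\,Z')$ for the Shannon entropy and conditional entropy of
random variables with finitely many values.

\section{Topological and measure entropy}\label{S-defn}

Let $G$ act continuously on a nonempty compact metrizable space $X$, and write $\cM(X,G)$ for the
set of invariant Borel probability measures. This setting loses nothing for measure entropy.
Indeed, given a measure-preserving action on a standard probability space, we may realize the space
inside $[0,1]$, and then $x\mapsto(sx)_{s\in G}$ conjugates the action to the shift on $[0,1]^G$
with an invariant Borel measure.

Let $\rho$ be a compatible metric on $X$ of diameter at most $1$. For a nonempty finite set $V$
and $\varphi,\psi\in X^V$ put
\[
\rho_2(\varphi,\psi)=\bigg(\frac1{|V|}\sum_{a\in V}\rho(\varphi(a),\psi(a))^2\bigg)^{1/2},\qquad
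\rho_\infty(\varphi,\psi)=\max_{a\in V}\rho(\varphi(a),\psi(a)),
\]
so that $\rho_2\le\rho_\infty\le1$. For $s\in G$ we write $s\varphi$ for the map $a\mapsto s\varphi(a)$.

\begin{definition}\label{D-sofic}
Let $F\subseteq G$ be a nonempty finite set, $\delta>0$, and $\sigma:G\to\Sym([d])$.
The set $\Map(\rho,F,\delta,\sigma)$ consists of those $\varphi\in X^{[d]}$ with
$\rho_2(\varphi\circ\sigma_s,s\varphi)<\delta$ for all $s\in F$. Given $\mu\in\cM(X,G)$ and a
finite set $L\subseteq C(X)$, its subset $\Map_\mu(\rho,F,L,\delta,\sigma)$ is cut out by the
conditions $|(\varphi_*\zeta)(f)-\mu(f)|<\delta$ for $f\in L$. With $\log0=-\infty$, set
\begin{align*}
h_\Sigma(\rho)&=\sup_{\varepsilon>0}\,\inf_{F,\delta}\,\limsup_{i\to\infty}
\frac1{d_i}\log N_\varepsilon(\Map(\rho,F,\delta,\sigma_i),\rho_2),\\
h_{\Sigma,\mu}(\rho)&=\sup_{\varepsilon>0}\,\inf_{F,L,\delta}\,\limsup_{i\to\infty}
\frac1{d_i}\log N_\varepsilon(\Map_\mu(\rho,F,L,\delta,\sigma_i),\rho_2).
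\end{align*}
\end{definition}

These formulas, from \cite{KerLi13}, are now commonly taken as the definitions of $h_\Sigma(X,G)$ and
$h_{\Sigma,\mu}(X,G)$. A reader who does so can pass to the next section. For completeness we
check them against the original formulas of \cite{KerLi11}, which we state after identifying each
$\varphi\in X^{[d]}$ with the unital homomorphism $f\mapsto f\circ\varphi$ from $C(X)$ to $\Cb^d$.

Take a dense sequence $\cS=\{p_n\}_{n=1}^\infty$ in the unit ball of $C_\Rb(X)$ and put
\[
\rho_\cS(\varphi,\psi)=\sum_{n=1}^\infty2^{-n}\|p_n\circ\varphi-p_n\circ\psi\|_{L^2(\zeta)}.
\]
By \cite[Sect.\ 4 and Prop.\ 5.4]{KerLi11}, for any sofic group the invariants $h_\Sigma(X,G)$ and
$h_{\Sigma,\mu}(X,G)$ are given by the formulas of Definition~\ref{D-sofic} with the following changes.
Separation is measured by $\rho_\cS$. In the topological case the conditions on $\varphi$ are
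$\rho_\cS(\varphi\circ\sigma_s^{-1},s^{-1}\varphi)<\delta$ for $s\in F$. In the measure case $L$ is
replaced by a parameter $m\in\Nb$, and the conditions are that
\[
\|p_n\circ\varphi\circ\sigma_s^{-1}-p_n\circ(s^{-1}\varphi)\|_{L^2(\zeta)}<\delta
\qquad(s\in F,\ n\le m)
\]
and that $|(\varphi_*\zeta)(f)-\mu(f)|<\delta$ for all products $f$ of at most $m$ functions of
the form $x\mapsto p_n(s^{-1}x)$ with $s\in F$ and $n\le m$.

\begin{proposition}\label{P-spatial}
For the metric $\rho(x,y)=\sum_n2^{-n-1}|p_n(x)-p_n(y)|$ we have $h_\Sigma(\rho)=h_\Sigma(X,G)$
and $h_{\Sigma,\mu}(\rho)=h_{\Sigma,\mu}(X,G)$.
\end{proposition}

\begin{proof}
The functions $u_n=\frac12|p_n\circ\varphi-p_n\circ\psi|$ take values in $[0,1]$, so that
\[
\Big\|\sum_n2^{-n}u_n\Big\|_2\le\sum_n2^{-n}\|u_n\|_2
\le\Big(\sum_n2^{-n}\|u_n\|_1\Big)^{1/2}\le\Big\|\sum_n2^{-n}u_n\Big\|_2^{1/2}.
\]
Thus $\rho_2\le\frac12\rho_\cS\le\sqrt{\rho_2}$ for every $d$, and the two notions of separation
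are interchangeable under the supremum over $\varepsilon$. Moreover, the terms of $\rho_\cS$ with
$n>m$ sum to at most $2^{1-m}$, the permutations $\sigma_{i,s}^{-1}$ and $\sigma_{i,s^{-1}}$
differ at $o(d_i)$ points, and $\cS$ has dense span in $C(X)$. Hence, for any choice of parameters
in either formulation, the conditions on $\varphi$ are implied for all large $i$ by those for a
suitable choice of parameters in the other.
\end{proof}

We use this metric $\rho$ from now on.

\section{Two estimates for Shannon entropy}\label{S-Shannon}

The first estimate is Shearer's inequality \cite{CGFS86}, with its usual proof. For a family
$(Z_a)_{a\in I}$ of random variables with finitely many values and a finite set $W\subseteq I$,
write $Z_W=(Z_a)_{a\in W}$.

\begin{lemma}\label{L-Shearer}
Let $B,W_1,\dots,W_r$ be finite subsets of $I$ such that each element of $B$ lies in $W_j$ for
at least $k$ indices $j$. Then $kH(Z_B)\le\sum_jH(Z_{W_j})$.
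\end{lemma}

\begin{proof}
Order $B$ and set $h_b=H(Z_b\,|\,Z_{\{a\in B:a<b\}})\ge0$. The chain rule gives
$H(Z_B)=\sum_{b\in B}h_b$. Since conditioning does not increase entropy, it also gives
$H(Z_{W_j})\ge H(Z_{W_j\cap B})\ge\sum_{b\in W_j\cap B}h_b$. Now sum over $j$.
\end{proof}

The second passes from the entropy of a random map to the size of a separated set.

\begin{lemma}\label{L-Fano}
Let $\mu$ be a Borel probability measure on $X$, $Q:X\to A$ a finite Borel partition, and $\kappa>0$.
Then there is an $\varepsilon\in(0,1)$ with the following property. If $V$ is a nonempty finite set,
$\varphi$ is a random element of $X^V$ such that each $\varphi(a)$ has law $\mu$, and
$\Omega\subseteq X^V$ is a Borel set with $\Pb(\varphi\in\Omega)\ge1-\varepsilon$, then
\[
H(Q\circ\varphi)\le\log N_\varepsilon(\Omega,\rho_2)+\kappa|V|.
\]
\end{lemma}

\begin{proof}
Fano's inequality \cite[Sect.\ 2.10]{CovTho06} says that $H(Z\,|\,Z')\le\beta(\Pb(Z\ne Z'))$ for
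$A$-valued random variables $Z$ and $Z'$, where $\beta$ is the concave function
\[
\beta(t)=-t\log t-(1-t)\log(1-t)+t\log|A|.
\]
Choose $\eta\in(0,1/2)$ with $\beta\le\kappa$ on $[0,2\eta]$. Approximating the atoms of $Q$ from
inside by compact sets, we find a compact set $K$ with $\mu(K)>1-\eta$ and an $r>0$ such that points
of $K$ in different atoms are at distance at least $2r$. For $y\in X$ let $Q'(y)$ be the value of $Q$
at some point of $K$ nearest to $y$. Then $Q'(y)=Q(x)$ whenever $x\in K$ and $\rho(x,y)<r$.
Take $\varepsilon\in(0,1)$ with $2\varepsilon\le\eta r^2$.

Given $\varphi$ and $\Omega$, let $D\subseteq\Omega$ be a $(\rho_2,\varepsilon)$-separated set of
largest cardinality. Let $\psi$ be the element of $D$ which is $\rho_2$-nearest to $\varphi$, ties
being broken by a fixed order on $D$. On the event $\varphi\in\Omega$ we have
$\rho_2(\varphi,\psi)<\varepsilon$, and so
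$\Eb\,\rho_2(\varphi,\psi)^2\le\varepsilon^2+\varepsilon\le\eta r^2$. By Markov's inequality,
\[
t_a:=\Pb\big(Q(\varphi(a))\ne Q'(\psi(a))\big)\le\eta+r^{-2}\,\Eb\,\rho(\varphi(a),\psi(a))^2,
\]
and hence the average of the $t_a$ is at most $2\eta$. Using the concavity of $\beta$ in the last step,
\begin{align*}
H(Q\circ\varphi)&\le H(\psi)+\sum_{a\in V}H\big(Q(\varphi(a))\,\big|\,Q'(\psi(a))\big)\\
&\le\log|D|+\sum_{a\in V}\beta(t_a)\le\log|D|+\kappa|V|.\qedhere
\end{align*}
\end{proof}

\section{An embedding lemma for sofic approximations of amenable groups}\label{S-embedding}

The following lemma takes the place of quasitiling. It embeds a sofic approximation, almost
equivariantly, into a disjoint union of copies of $G$, using boundedly many points of each copy.

\begin{lemma}\label{L-embedding}
Suppose that $G$ is amenable. Let $F\subseteq G$ be finite and let $\eta>0$. Then there is an
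$M\in\Nb$ such that for all large $i$, writing $\sigma=\sigma_i$ and $d=d_i$, there are maps
$g:[d]\to G$ and $c:[d]\to[d]$ for which
\begin{enumerate}
\item every fibre of $c$ has at most $M$ elements, and $g$ is injective on it,
\item for all but at most $\eta d$ points $a\in[d]$ we have
\[
c(\sigma_s(a))=c(a)\quad\text{and}\quad g(\sigma_s(a))=sg(a)\qquad\text{for all }s\in F.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e\in F$. Let $E$ be the inverse of a F{\o}lner set so invariant that
$E^-=\bigcap_{s\in F}Es$ and $E^+=\bigcup_{s\in F}Es$ satisfy $|E^-|\ge(1-\eta/2)|E^+|$.
Put $M=|E|$.

Given a linear order on $[d]$, let $c(a)$ be the least element of $\sigma(E)a$, choose $t(a)\in E$
with $\sigma_{t(a)}(a)=c(a)$, and set $g(a)=t(a)^{-1}$. Since $a=\sigma_{t(a)}^{-1}(c(a))$,
the map $t$ is injective on each fibre of $c$. So (1) holds for every order.

Call $a$ {\it good} if $u\mapsto\sigma_u(a)$ is injective on $E^+$ and
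$\sigma_v\sigma_s(a)=\sigma_{vs}(a)$ for all $v\in E$ and $s\in F$. When $i$ is large, all but at
most $\eta d/2$ points are good. Suppose that $a$ is good and that
\begin{equation}\label{E-least}
\text{the least element of $\sigma(E^+)a$ is $\sigma_u(a)$ for some $u\in E^-$.}
\end{equation}
For $s\in F$, the sets $\sigma(E)a$ and $\sigma(E)\sigma_s(a)=\sigma(Es)a$ lie in $\sigma(E^+)a$ and
contain $\sigma_u(a)$. Hence $c(a)=c(\sigma_s(a))=\sigma_u(a)$, and injectivity gives
$t(a)=u=t(\sigma_s(a))s$. Thus $a$ satisfies the equations in (2).

Now choose the order uniformly at random. For each good $a$ the event \eqref{E-least} has probability
$|E^-|/|E^+|\ge1-\eta/2$. So there is an order for which it fails at no more than $\eta d/2$ good
points, and for this order (2) holds.
\end{proof}

\section{Measure entropy in the amenable case}\label{S-measure}

For the rest of the paper $G$ is amenable, $\{F_n\}$ is a F{\o}lner sequence, and $X$ and $\rho$
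are as in Section~\ref{S-defn}. Given $\mu\in\cM(X,G)$, a finite Borel partition $Q$, and a finite
set $E\subseteq G$, write $H_\mu(Q^E)$ for the entropy of $(Q(sx))_{s\in E}$ when $x$ has law $\mu$.
The Kolmogorov-Sinai entropy is
\[
h_\mu(X,G)=\sup_Qh_\mu(Q),\qquad\text{where}\quad
h_\mu(Q)=\lim_{n\to\infty}\frac{H_\mu(Q^{F_n})}{|F_n|}.
\]
We start with the infimum rule \cite{DFR16}, whose proof also shows that the limit exists.

\begin{lemma}\label{L-infimum}
We have $h_\mu(Q)=\inf_EH_\mu(Q^E)/|E|$, where $E$ ranges over the nonempty finite subsets of $G$.
\end{lemma}

\begin{proof}
Each element of $F_n$ lies in $Et$ for exactly $|E|$ elements $t\in E^{-1}F_n$, and
$H_\mu(Q^{Et})=H_\mu(Q^E)$ by invariance. So $|E|H_\mu(Q^{F_n})\le|E^{-1}F_n|H_\mu(Q^E)$ by
Lemma~\ref{L-Shearer}. As $|E^{-1}F_n|/|F_n|\to1$, the limit superior of $H_\mu(Q^{F_n})/|F_n|$ is at
most the infimum, while every term is at least the infimum.
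\end{proof}

\begin{lemma}\label{L-lower}
For every $\mu\in\cM(X,G)$ we have $h_{\Sigma,\mu}(\rho)\ge h_\mu(X,G)$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite Borel partition and $\kappa>0$, and take $\varepsilon$ from Lemma~\ref{L-Fano}.
Let $F$, $L$, and $\delta$ be as in Definition~\ref{D-sofic}. Apply Lemma~\ref{L-embedding} with
$\eta=\delta^2/2$ to obtain $M$ and, for large $i$, maps $g$ and $c$ on $[d]=[d_i]$. Let
$x_1,\dots,x_d$ be independent random points of $X$ with law $\mu$, and define
\[
\varphi(a)=g(a)x_{c(a)}\qquad(a\in[d]).
\]
Since $\mu$ is invariant, each $\varphi(a)$ has law $\mu$.

By (2) we always have $\rho_2(\varphi\circ\sigma_{i,s},s\varphi)\le\sqrt\eta<\delta$ for $s\in F$.
The points $\varphi(a)$ and $\varphi(a')$ are independent unless $c(a)=c(a')$, which by (1) happens
for at most $Md$ pairs $(a,a')$. Hence
\[
\Eb\,|(\varphi_*\zeta)(f)-\mu(f)|^2\le M\|f\|_\infty^2/d\qquad(f\in L).
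\]
As $d_i\to\infty$, Chebyshev's inequality shows that for large $i$ the map $\varphi$ belongs to the
open set $\Omega_i=\Map_\mu(\rho,F,L,\delta,\sigma_i)$ with probability at least $1-\varepsilon$.

For $b$ in the range of $c$ put $E_b=g(c^{-1}(b))$. By (1) we have $\sum_b|E_b|=d$.
Independence and Lemma~\ref{L-infimum} give
\[
H(Q\circ\varphi)=\sum_bH_\mu(Q^{E_b})\ge\sum_b|E_b|\,h_\mu(Q)=d\,h_\mu(Q).
\]
By Lemma~\ref{L-Fano}, therefore, $d_i^{-1}\log N_\varepsilon(\Omega_i,\rho_2)\ge h_\mu(Q)-\kappa$ for
all large $i$. Since $\varepsilon$ does not depend on $F$, $L$, or $\delta$, we get
$h_{\Sigma,\mu}(\rho)\ge h_\mu(Q)-\kappa$, and $Q$ and $\kappa$ were arbitrary.
\end{proof}

We state the estimate behind the reverse inequality in a form that will also serve in
Section~\ref{S-topological}. It does not require $|V_n|$ to tend to infinity.

\begin{lemma}\label{L-separated}
Let $\{\tau_n:G\to\Sym(V_n)\}$ be an asymptotically free sequence and $\varepsilon>0$. Let
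$D_n\subseteq X^{V_n}$ be nonempty $(\rho_\infty,\varepsilon)$-separated sets such that
$\max_{\varphi\in D_n}\rho_2(\varphi\circ\tau_{n,s},s\varphi)\to0$ for every $s\in G$.
Suppose that the measures $\mu_n=|D_n|^{-1}\sum_{\varphi\in D_n}\varphi_*\zeta$ converge weak$^*$
to $\mu$. Then $\mu\in\cM(X,G)$ and
\[
\limsup_{n\to\infty}\frac{\log|D_n|}{|V_n|}\le h_\mu(X,G).
\]
\end{lemma}

\begin{proof}
Choose $\varphi_n\in D_n$ and $a_n\in V_n$ uniformly and independently, and let $x$ have law $\mu$.
Then $\varphi_n(a_n)$ has law $\mu_n$, and $\rho(\varphi_n(\tau_{n,s}(a_n)),s\varphi_n(a_n))\to0$ in
mean square for each $s\in G$. Since the action is continuous, for every nonempty finite $E\subseteq G$
we obtain
\begin{equation}\label{E-law}
\big(\varphi_n(\tau_{n,s}(a_n))\big)_{s\in E}\longrightarrow(sx)_{s\in E}\quad\text{in distribution.}
\end{equation}
Each coordinate on the left has law $\mu_n$, because $\tau_{n,s}$ is a permutation. So $sx$ has law
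$\mu$ for every $s$, that is, $\mu$ is invariant.

Cover $X$ by finitely many open balls of radius less than $\varepsilon/2$ with $\mu$-null boundaries
(only countably many radii are excluded at each centre), and let $Q:X\to A$ be the partition that
they generate. Fix $E$ and put $Y_n=(Q(\varphi_n(\tau_{n,s}(a_n))))_{s\in E}$. Almost surely $Q$ is
continuous at all of the points $sx$, and so \eqref{E-law} yields $H(Y_n)\to H_\mu(Q^E)$.

Set $Z_a=Q(\varphi_n(a))$ for $a\in V_n$. Let $B_n$ be the set of $b\in V_n$ for which the points
$\tau_{n,s}^{-1}(b)$, $s\in E$, are distinct. Asymptotic freeness gives $|B_n|/|V_n|\to1$. Each
$b\in B_n$ lies in $\tau_n(E)a$ for $|E|$ values of $a$, so that by Lemma~\ref{L-Shearer}
\[
|E|\,H(Z_{B_n})\le\sum_{a\in V_n}H(Z_{\tau_n(E)a})=|V_n|\,H(Y_n\,|\,a_n)\le|V_n|\,H(Y_n).
\]
The atoms of $Q$ have diameter less than $\varepsilon$, so $\varphi\mapsto Q\circ\varphi$ is injective
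on $D_n$. Therefore
\[
\frac{\log|D_n|}{|V_n|}=\frac{H(Z_{V_n})}{|V_n|}
\le\frac{H(Y_n)}{|E|}+\Big(1-\frac{|B_n|}{|V_n|}\Big)\log|A|\longrightarrow\frac{H_\mu(Q^E)}{|E|}.
\]
The infimum of the right side over $E$ is $h_\mu(Q)\le h_\mu(X,G)$.
\end{proof}

\begin{theorem}\label{T-measure}
For every measure-preserving action of a countable discrete amenable group $G$ on a standard
probability space $(X,\mu)$ and every sofic approximation sequence $\Sigma$ for $G$,
\[
h_{\Sigma,\mu}(X,G)=h_\mu(X,G).
\]
\end{theorem}

\begin{proof}
Pass to a compact model as in Section~\ref{S-defn}. By Proposition~\ref{P-spatial} and
Lemma~\ref{L-lower}, we need only show that $\lambda\le h_\mu(X,G)$ for each real
$\lambda<h_{\Sigma,\mu}(\rho)$. Take nonempty finite sets $T_n$ increasing to $G$ and increasing finite
sets $L_n$ with dense union in $C(X)$. By Definition~\ref{D-sofic} there are an $\varepsilon>0$,
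indices $i_1<i_2<\cdots$, and $(\rho_2,\varepsilon)$-separated sets
\[
D_n\subseteq\Map_\mu(\rho,T_n,L_n,1/n,\sigma_{i_n})\quad\text{with}\quad|D_n|\ge\exp(\lambda d_{i_n}).
\]
These sets are also $(\rho_\infty,\varepsilon)$-separated, and the associated measures $\mu_n$ converge
to $\mu$. Lemma~\ref{L-separated} with $\tau_n=\sigma_{i_n}$ gives $\lambda\le h_\mu(X,G)$.
\end{proof}

\section{Topological entropy in the amenable case}\label{S-topological}

For $x\in X$ let $\varphi_{n,x}\in X^{F_n}$ be the partial orbit $t\mapsto tx$, and let $O_n$ be the
compact set $\{\varphi_{n,x}:x\in X\}$. In its usual formulation by separated partial orbits, the
classical topological entropy is
\[
h_\topol(X,G)=\sup_{\varepsilon>0}\,\limsup_{n\to\infty}\frac1{|F_n|}\log N_\varepsilon(O_n,\rho_\infty).
\]
We identify both $h_\Sigma(\rho)$ and $h_\topol(X,G)$ with the supremum of the Kolmogorov-Sinai entropies.

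\begin{lemma}\label{L-sofic sup}
We have $h_\Sigma(\rho)=\sup_{\mu\in\cM(X,G)}h_\mu(X,G)$.
\end{lemma}

\begin{proof}
For $\mu\in\cM(X,G)$, Definition~\ref{D-sofic} and Lemma~\ref{L-lower} give
$h_\Sigma(\rho)\ge h_{\Sigma,\mu}(\rho)\ge h_\mu(X,G)$. Conversely, for a real $\lambda<h_\Sigma(\rho)$
choose $\varepsilon$, $i_n$, and $D_n$ as in the proof of Theorem~\ref{T-measure}, now with
$D_n\subseteq\Map(\rho,T_n,1/n,\sigma_{i_n})$. Along a subsequence the measures $\mu_n$ converge to
some $\mu$. By Lemma~\ref{L-separated}, $\mu$ is invariant and $\lambda\le h_\mu(X,G)$.
\end{proof}

The next lemma is the classical variational principle \cite{SteTag80,Mou85}, which at this point
takes only a few lines to prove.

\begin{lemma}\label{L-classical sup}
We have $h_\topol(X,G)=\sup_{\mu\in\cM(X,G)}h_\mu(X,G)$.
\end{lemma}

\begin{proof}
Given $\mu\in\cM(X,G)$, a finite Borel partition $Q$, and $\kappa>0$, take $\varepsilon$ from
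Lemma~\ref{L-Fano}. Applying that lemma to $\Omega=O_n$ and $\varphi_{n,x}$, where $x$ has law $\mu$,
and using $\rho_2\le\rho_\infty$, we get
\[
H_\mu(Q^{F_n})\le\log N_\varepsilon(O_n,\rho_\infty)+\kappa|F_n|.
\]
It follows that $h_\mu(X,G)\le h_\topol(X,G)$.

Conversely, let $\varepsilon>0$ and let $D_n\subseteq O_n$ be a $(\rho_\infty,\varepsilon)$-separated set
of largest cardinality. For $s\in G$ extend the map $t\mapsto st$ on $F_n\cap s^{-1}F_n$ to a
permutation $\tau_{n,s}$ of $F_n$. By the F{\o}lner property, $\{\tau_n\}$ is asymptotically free and
\[
\sup_{x\in X}\rho_2(\varphi_{n,x}\circ\tau_{n,s},s\varphi_{n,x})^2
\le\frac{|F_n\setminus s^{-1}F_n|}{|F_n|}\longrightarrow0.
\]
Pass to a subsequence along which $|F_n|^{-1}\log|D_n|$ tends to its limit superior and the measures
$\mu_n$ converge. By Lemma~\ref{L-separated}, this limit superior is at most $h_\mu(X,G)$ for some
$\mu\in\cM(X,G)$.
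\end{proof}

Proposition~\ref{P-spatial} and the last two lemmas now give the topological equality.

\begin{theorem}\label{T-topological}
For every continuous action of a countable discrete amenable group $G$ on a compact metrizable space
$X$ and every sofic approximation sequence $\Sigma$ for $G$,
\[
h_\Sigma(X,G)=h_\topol(X,G).
\]
\end{theorem}

\end{document}
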